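\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vw}{\bm{w}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
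\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the lower bound on eigenvector overlaps]
{A short proof of the optimal lower bound on eigenvector overlaps for non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N\times N$ matrices $\Lambda+X$, where $\Lambda$ is deterministic and bounded and $X$ has real or complex i.i.d.\ entries of variance $1/N$. Cipolloni, Erd\H{o}s, Henheik and Schr\"oder proved that the bulk singular vectors thermalise at the optimal rate, and that the diagonal overlaps of the bulk eigenvectors are at least $N^{1-o(1)}$. We give a short, self-contained proof of both theorems. It needs no hierarchy of multi-resolvent local laws, no flow and no comparison argument. The key observation is that, on regular observables, the stability operator is a self-adjoint operator shifted by a non-real number. A Hilbert--Schmidt bound then improves itself after one integration by parts. The proof includes real noise with a complex deformation, and it gives thermalisation with the Hilbert--Schmidt norm of the observable in place of its operator norm.
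\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a large random matrix are harder to access than its eigenvalues. This is especially so for non-Hermitian matrices, whose eigenvectors need not be orthogonal. For a bounded deterministic matrix $\Lambda$ perturbed by a matrix $X$ with independent, identically distributed (i.i.d.) entries, Cipolloni, Erd\H{o}s, Henheik and Schr\"oder \cite{CEHS} determined the quadratic forms of the bulk singular vectors and showed that every bulk eigenvalue is ill-conditioned. In this paper we prove their results, under the same assumptions, by a short direct argument.

\subsection{Eigenvector overlaps}
Let $\bm l_i,\bm r_i$ be left and right eigenvectors of $\Lambda+X$ for the eigenvalue $\mu_i$,
\[
(\Lambda+X)\bm r_i=\mu_i\bm r_i,\qquad \bm l_i^t(\Lambda+X)=\mu_i\bm l_i^t,\qquad \bm l_i^t\bm r_i=1 .
\]
The \emph{diagonal overlap} $\mathcal O_{ii}:=\|\bm l_i\|^2\|\bm r_i\|^2$ is the squared condition number of $\mu_i$. In the bulk of the Ginibre ensemble it is of order $N$ \cite{CM,BD,Fyo}; for upper bounds beyond the Gaussian case see \cite{EJ}. The main result of \cite{CEHS} is the matching lower bound: for any $\xi>0$, with very high probability, $\mathcal O_{ii}\ge N^{1-\xi}$ for all bulk eigenvalues.

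\subsection{Thermalisation and its earlier proofs}
This bound comes from the \emph{Eigenstate Thermalisation Hypothesis} (ETH) for the Hermitisation
\begin{equation}\label{eq:H}
H:=W+D,\qquad W:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
D:=\begin{pmatrix}0&\Lambda\\\Lambda^*&0\end{pmatrix}.
\end{equation}
ETH says that the matrix elements of a deterministic observable between bulk eigenvectors of $H$ are deterministic up to an error $N^{-1/2+\xi}$. Since the first proof for Wigner matrices \cite{ETH}, it has been derived from the estimate
\begin{equation}\label{eq:goal}
\frac1N\Tr\big[\Im G(z_1)\,B\,\Im G(z_2)\,B^*\big]\le N^\xi,\qquad G(z):=(H-z)^{-1},
\end{equation}
for suitably centred, or \emph{regular}, observables $B$ and for $\Im z_j$ just above $1/N$.

Two routes to \eqref{eq:goal} have been used. The first is a cumulant expansion to high order. It is organised by Feynman graphs in \cite{ETH}, and by a hierarchy of master and reduction inequalities for averaged and isotropic resolvent chains in \cite{multiG,CEHS}. In \cite{CEHS} the chains contain up to four observables. Regularity there depends on both neighbouring spectral parameters, and it has to be restored whenever one of them changes.

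The second route is the \emph{zigzag strategy}, which combines a global law, a characteristic flow and a Green function comparison. It has been applied to Wigner matrices \cite{edge}, to pairs of deformed Wigner matrices \cite{decor}, to correlated and sample covariance matrices \cite{EHR,Nyk}, and to \eqref{eq:H} with scalar $\Lambda$ \cite{CEX}; see also \cite{Osman}. The most economical version known to us is the one for deformed Wigner matrices in \cite{RP}. It dispenses with isotropic chains, but keeps the flow and the comparison. These works also give precise multi-resolvent local laws, several of them up to the spectral edge. We aim only at the bulk bound \eqref{eq:goal}, which is all that the main theorems of \cite{CEHS} require.

\subsection{A self-adjoint stability operator}
Our proof rests on two observations.

The first is algebraic. Integration by parts controls a trace with two resolvents only if one observable has the form $\cL C$, where $C$ is regular and $\cL$ is a version of the stability operator. We define regularity at a single real energy, as orthogonality to the block-scalar matrices in a weighted scalar product. Then $\cL$ is \emph{exactly} the compression of the map $C\mapsto C(D-\omega)$ to the regular matrices, where $|\Im\omega|\gtrsim1$. Right multiplication by $D$ is self-adjoint, so $\cL$ has a bounded inverse on the regular matrices (Lemma~\ref{lem:stab}). No observable has to be regularised a second time, and no spectral domain has to shrink.

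The second is that crude estimates suffice for the rest. Every resolvent we meet, and each of its derivatives, factorises as $ROR$, where $R=|G|^{1/2}$ and $O$ is bounded. Hence all error terms are controlled by the Hilbert--Schmidt norms of matrices $RBR$. If the trace in \eqref{eq:goal} is known to be at most $\phi$, then the Taylor remainder of a \emph{second order} integration by parts already gains a factor $\phi^{-1/2}$. This improves $\phi$ to $\phi^{1-c}$, and iteration finishes the proof.

The proof in \cite{CEHS} is written out for complex $X$. For real $X$, integration by parts also produces $G^t$, which is the resolvent for the deformation $\bar\Lambda$. We therefore allow two different deformations. This costs one further lemma of linear algebra (Lemma~\ref{lem:two}). For complex $X$ the reader may take $\Lambda_1=\Lambda_2$ throughout and skip it.

Several ingredients are borrowed. The two singular directions and the passage from singular vectors to eigenvectors are from \cite{CEHS}. A self-improving bound on \eqref{eq:goal} goes back to \cite{ETH}, and the reduction of $|G|$ to $\Im G$ is from \cite{multiG}. Regularisation at one spectral parameter is used in \cite{LP,Nyk}, and on the real axis in \cite{EHR}. Matrix entries of resolvent chains are bounded by a tracial quantity in \cite{RP}. The Hilbert--Schmidt form of ETH is known for other ensembles \cite{rank,edge,EHR,Nyk}. Our proof of the single-resolvent law follows the scheme of \cite{HKR}.

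\subsection{Notations}
Put $n:=2N$. For $Y\in\CC^{n\times n}$ let $\|Y\|$ be the operator norm, and
\[
\av{Y}:=n^{-1}\Tr Y,\qquad \|Y\|_2:=\av{Y^*Y}^{1/2},\qquad \nF{Y}:=\sqrt n\,\|Y\|_2,\qquad Y_{\vx\vy}:=\av{\vx,Y\vy}.
\]
Scalar products are linear in the second argument, and $\ve_a$ are the coordinate vectors. We set
\[
E_\pm:=\begin{pmatrix}I&0\\0&\pm I\end{pmatrix},\qquad
\cE:=\operatorname{span}\{E_+,E_-\},\qquad
\cS[Y]:=\sum_{\sigma=\pm}\sigma\av{YE_\sigma}E_\sigma .
\]
If $Y$ is Hermitian and block off-diagonal, then
\begin{equation}\label{eq:chiral}
YE_\sigma=\sigma E_\sigma Y,\qquad \av{f(Y)E_-}=0\quad\text{for every function } f,
\end{equation}
where the second identity is checked on monomials.

We write $\lesssim$ and $\sim$ for inequalities and comparability up to $N$-independent constants. An event holds \emph{with very high probability} if its complement has probability $O(N^{-q})$ for every fixed $q$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le N^\xi Y'$ with very high probability for every fixed $\xi>0$. All bounds are uniform in the deterministic parameters that are not declared fixed. Our random variables have moments of polynomial size, so $\prec$ passes to expectations up to errors $O(N^{-q})$, which we omit.

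\section{Main results}

\begin{assumption}\label{ass}
The entries of $X$ are independent copies of $N^{-1/2}\chi$, where $\E\chi=0$, $\E|\chi|^2=1$ and $\E|\chi|^p\le C_p$ for all $p$. Either $\chi$ is real or $\E\chi^2=0$. We write $\varsigma:=\E\chi^2\in\{0,1\}$.
\end{assumption}

This assumption is in force throughout. Fix $L,\kappa>0$, and let $\Lambda\in\CC^{N\times N}$ be deterministic with $\|\Lambda\|\le L$. The deterministic approximation of $G(z)$ is given by
\begin{equation}\label{eq:M}
M(z):=\big(D-z-m(z)\big)^{-1},\qquad m(z)=\av{M(z)},\qquad \Im m(z)\Im z>0 .
\end{equation}
We quote the following classical facts on free convolution with the semicircle law \cite{Biane}; they are the only outside input. Equation \eqref{eq:M} has a unique solution $m$. It is the Stieltjes transform of a probability density $\rho=\rho^\Lambda$, it extends continuously from the upper half-plane to $\RR$, and $\pi\rho=\Im m$ there. Since the spectrum of $D$ is symmetric, uniqueness shows that $\rho$ is even and $m(0)\in\ii\RR$.

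The \emph{bulk}, the \emph{quantiles} $\gamma_i$ and the \emph{thermal state} at a bulk energy $e$ are defined by
\[
\BB_\kappa=\BB^\Lambda_\kappa:=\{e\in\RR:\rho(e)\ge\kappa^{1/3}\},\qquad
\int_{-\infty}^{\gamma_i}\rho=\frac{N+i}{2N},\qquad
P(e):=\frac{\Im M(e)}{\av{\Im M(e)}} .
\]

\begin{theorem}[Lower bound on the overlaps {\cite[Theorem 2.4]{CEHS}}]\label{thm:overlap}
Fix $\xi>0$. With very high probability, for every eigenvalue $\mu$ of $\Lambda+X$ with $0\in\BB_\kappa^{\Lambda-\mu}$ and all left and right eigenvectors $\bm l,\bm r$ belonging to $\mu$,
\[
|\bm l^t\bm r|\le N^{-1/2+\xi}\,\|\bm l\|\,\|\bm r\| .
\]
In particular, $\mathcal O_{ii}\succ N$ simultaneously for all such eigenvalues.
\end{theorem}

Let $0\le\lambda_1\le\dots\le\lambda_N$ be the singular values of $\Lambda+X$, with orthonormal left and right singular vectors $\bm u_i,\bm v_i$. The vectors $\vw_{\pm i}:=2^{-1/2}(\bm u_i,\pm\bm v_i)$ form an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_{\pm i}=\pm\lambda_i$, and $\av{\vw_i,E_\sigma\vw_j}=\delta_{j,\sigma i}$.

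\begin{theorem}[Eigenstate thermalisation]\label{thm:eth}
For every deterministic $A\in\CC^{n\times n}$,
\[
\max_{i,j\,:\,\gamma_i,\gamma_j\in\BB_\kappa}
\Big|\av{\vw_i,A\vw_j}-\delta_{j,i}\av{P(\gamma_j)A}-\delta_{j,-i}\av{P(\gamma_j)E_-A}\Big|
\prec\frac{\|A\|_2}{\sqrt N}.
\]
\end{theorem}

Since $\|A\|_2\le\|A\|$, this contains \cite[Theorem 2.7]{CEHS}. Choosing $A$ with a single non-zero block $B$, $\|B\|\lesssim1$, gives the thermalisation of singular vectors \cite[Theorem 2.2]{CEHS}. Namely, up to $O_\prec(N^{-1/2})$, the forms $\av{\bm u_i,B\bm u_j}$, $\av{\bm v_i,B\bm v_j}$, $\av{\bm u_i,B\bm v_j}$, $\av{\bm v_i,B\bm u_j}$ equal $\delta_{ij}N^{-1}\Tr[QB]$, where $Q$ is the $(1,1)$, $(2,2)$, $(2,1)$, $(1,2)$ block of $P(\gamma_j)$, respectively.

We use two standard inputs on a single resolvent. For completeness they are proved in Appendices~\ref{app:M} and~\ref{app:law}. Let
\[
\Omega:=\{e+\ii t:\ e\in\BB_\kappa,\ 0\le t\le1\}\cup\{e+\ii:\ |e|\le L+2\}.
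\]

\begin{lemma}[Properties of $M$]\label{lem:M}
The density $\rho$ is bounded and supported in $[-L-2,L+2]$, and $\rho^3$ is Lipschitz with a universal constant. On $\Omega$ we have $\Im m\gtrsim1$ and $\|M\|+\|M^{-1}\|+\|M'\|\lesssim1$. For $e\in\BB_\kappa$ we have $P(e)=M(e)M(e)^*$.
\end{lemma}

\begin{proposition}[Single-resolvent local law]\label{prop:law}
Fix $\epsilon>0$. Uniformly in $\|\Lambda\|\le L$, in deterministic unit vectors $\vx,\vy$ and in $z\in\Omega$ with $\Im z\ge N^{-1+\epsilon}$,
\begin{equation}\label{eq:law}
\big(G(z)-M(z)\big)_{\vx\vy}\prec(N\Im z)^{-1/2}.
\end{equation}
Moreover, $\lambda_i-\gamma_i\prec N^{-1/2}$ whenever $\gamma_i\in\BB_\kappa$.
\end{proposition}

We write $g:=\av{G}$. The bound \eqref{eq:law} also holds for $g-m$, by averaging, and at $\bar z$, by taking adjoints.

\section{Proof of the main results}

\subsection{Regular observables}
Fix $\epsilon\in(0,1/2]$ and put $\eta:=N^{-1+\epsilon}$. A \emph{bulk point} is a deterministic pair $(\Lambda_j,e_j)$ with $\|\Lambda_j\|\le L$ and $e_j\in\BB_\kappa^{\Lambda_j}$. The objects built from $\Lambda_j$ carry the index $j$; the noise $W$ is the same for all of them. Set
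\[
P_j:=P_j(e_j),\qquad R_j:=|H_j-e_j-\ii\eta|^{-1/2}.
\]
Let $\cT:=\{\eta,2\eta,4\eta,\dots\}\cap[\eta,1]$, a set of $O(\log N)$ points. Then
\begin{equation}\label{eq:dyadic}
R_j^2\le 2+4\sum_{t\in\cT}\Im G_j(e_j+\ii t).
\end{equation}
Indeed, if $x\in\RR$ and $r:=|x-\ii\eta|\le1/2$, then some $t\in\cT$ lies in $[r,2r)$, and $t/(x^2+t^2)\ge1/(4r)$. By \eqref{eq:dyadic} and \eqref{eq:law}, for deterministic $\vx$ and $Y$,
\begin{equation}\label{eq:R}
\|R_j\vx\|\prec\|\vx\|,\qquad \nF{R_jY}+\nF{YR_j}\prec\sqrt N\,\|Y\|_2 .
\end{equation}

The first bulk point defines a scalar product on $\CC^{n\times n}$,
\[
(Y,Y'):=\av{Y^*P_1Y'} .
\]
By Lemma~\ref{lem:M} its norm is comparable to $\|\cdot\|_2$. By cyclicity of the trace, \emph{right multiplication by a Hermitian matrix is self-adjoint} for this scalar product. The matrices $E_\pm$ are orthonormal, by \eqref{eq:chiral} and $\av{P_1}=1$. The orthogonal projection onto $\cE$ and its complement are therefore
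\[
\Pi Y=\sum_\sigma\av{P_1YE_\sigma}E_\sigma,\qquad Y^\circ:=Y-\Pi Y .
\]

\begin{definition}[Regular and admissible observables]
Given two bulk points, put $\Delta:=D_2-D_1$ and $\delta:=\|\Delta\|_2$. A deterministic matrix $B$ is \emph{regular} if $\Pi B=0$. It is \emph{admissible} if $\|B\|_2\lesssim1$ and $\|\Pi B\|_2\lesssim\delta$.
\end{definition}

The implicit constants play no role, since our estimates are homogeneous in $B$. Regularity refers to the first bulk point only. Thus a regular $B$ with $\|B\|_2\lesssim1$ is admissible for \emph{every} choice of the second one. If $B$ is regular, then so is $Bs$ for all $s\in\cE$.

\begin{proposition}[Hilbert--Schmidt bound]\label{prop:key}
Uniformly in pairs of bulk points and admissible $B$,
\[
\nF{R_1BR_2}\prec\sqrt N .
\]
\end{proposition}

We prove this in Section~\ref{sec:improve}, after deducing the main results from it.

\subsection{Proof of Theorems \ref{thm:overlap} and \ref{thm:eth}}
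Let $\vx_1,\vx_2$ be unit vectors, possibly random, with $\|(H_j-e_j)\vx_j\|\le\eta$. Then $\|R_j^{-1}\vx_j\|^2\le\|(H_j-e_j-\ii\eta)\vx_j\|\le2\eta$, so
\begin{equation}\label{eq:quasi}
|\av{\vx_1,B\vx_2}|\le2\eta\,\nF{R_1BR_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
Let $\mathcal U:=\{\nu\in\CC:0\in\BB_\kappa^{\Lambda-\nu}\}$. For $\nu\in\mathcal U$ take $\Lambda_1=\Lambda_2=\Lambda-\nu$ and $e_1=e_2=0$. Since $m_1(0)\in\ii\RR$, the matrix $P_1=(D_1^2+|m_1(0)|^2)^{-1}$ is block diagonal. Hence
\[
F:=\begin{pmatrix}0&I\\0&0\end{pmatrix}
\]
is regular. The identity $\av{P_1}=1$ forces $\Lambda-\nu$ to have a singular value at most $1$, so $|\nu|\le L+1$. Proposition~\ref{prop:key} thus applies with $2L+1$ in place of $L$. By a union bound, $\nF{R_1FR_1}\prec\sqrt N$ holds simultaneously for all $\nu$ in a deterministic $\eta$-net of $\mathcal U$, chosen inside $\mathcal U$ with $O(\eta^{-2})$ points.

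Given an eigenvalue $\mu\in\mathcal U$, pick a net point $\nu$ with $|\mu-\nu|\le\eta$. The vectors $\vx_1=(\bar{\bm l},0)/\|\bm l\|$ and $\vx_2=(0,\bm r)/\|\bm r\|$ satisfy $\|H_1\vx_j\|=|\mu-\nu|$. By \eqref{eq:quasi},
\[
\frac{|\bm l^t\bm r|}{\|\bm l\|\,\|\bm r\|}=|\av{\vx_1,F\vx_2}|\prec N^{-1/2+\epsilon}.
\]
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eth}]
Assume $\|A\|_2=1$. Apply Proposition~\ref{prop:key}, with $\kappa/2$ in place of $\kappa$, to $\Lambda_1=\Lambda_2=\Lambda$ and $B=(A^*)^\circ$, simultaneously for all $e_1,e_2$ in an $\eta$-net of $\BB_{\kappa/2}$. By Lemma~\ref{lem:M}, $\BB_{\kappa/2}$ contains a neighbourhood of $\BB_\kappa$ of fixed size. By Proposition~\ref{prop:law}, it contains $\lambda_i$ and $\lambda_j$ with very high probability. Choose net points with $|e_1-\lambda_j|\le\eta$ and $|e_2-\lambda_i|\le\eta$. Then \eqref{eq:quasi} gives
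\[
\Big|\av{\vw_i,A\vw_j}-\sum_\sigma\delta_{j,\sigma i}\av{P(e_1)E_\sigma A}\Big|
=|\av{\vw_j,B\vw_i}|\prec N^{-1/2+\epsilon}.
\]
Finally, $\|P(e_1)-P(\gamma_j)\|\lesssim|e_1-\gamma_j|\prec N^{-1/2}$ by Lemma~\ref{lem:M}, and $\epsilon$ is arbitrary.
\end{proof}

\section{A self-improving bound: Proof of Proposition \ref{prop:key}}\label{sec:improve}

From now on $z_j=e_j\pm\ii\eta_j$ with $\eta_j\in[\eta,1]$ and arbitrary signs. Unless an argument is shown, $G_j,M_j,g_j,m_j$ are evaluated at $z_j$. Since $\eta_j\ge\eta$, functional calculus gives
\begin{equation}\label{eq:factor}
G_j=R_jO_jR_j,\qquad\|O_j\|\le1 .
\end{equation}

\subsection{The control parameter}
For deterministic $\phi\in[1,N]$, let $\HH(\phi)$ be the statement that, uniformly in all bulk points and spectral parameters,
\begin{align}
\nF{R_1BR_2}&\prec\sqrt{N\phi}&&\text{for admissible } B,\label{eq:H1}\\
\av{(G_1-M_1)B}&\prec\sqrt{\phi/N}&&\text{for regular } B\text{ with }\|B\|_2\lesssim1 .\label{eq:H2}
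\end{align}

\begin{proposition}[Self-improvement]\label{prop:improve}
$\HH(\phi)$ implies $\HH(\theta\phi)$, where $\theta:=\phi^{-\epsilon/4}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:R} we have $\nF{R_1BR_2}\le\eta^{-1/2}\nF{BR_2}\prec N$ and $|\av{G_1B}|\le n^{-1}\nF{R_1}\nF{R_1B}\prec1$. So $\HH(N)$ holds. Applying Proposition~\ref{prop:improve} $q$ times gives $\HH(N^{(1-\epsilon/4)^q})$. As $q$ is an arbitrary fixed integer, $\HH(1)$ follows.
\end{proof}

The choice of $\theta$ ensures that
\begin{equation}\label{eq:theta}
(N\eta)^{-1/2}\le\theta^2,\qquad N^{-1/2}\le\phi^{-1/2}\le\theta^3\le1 .
\end{equation}

\subsection{The stability operator}
Let $\omega:=z_2+m_2$, so that $|\omega|\lesssim1$ and $|\Im\omega|\gtrsim1$. For regular $C$ define
\begin{equation}\label{eq:L}
\cK C:=(CD_2)^\circ,\qquad
\cL C:=C(D_2-\omega)-\Pi[CD_1]=(\cK-\omega)C+\Pi[C\Delta].
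\end{equation}
Part (a) of the next lemma shows that $\cL C=CM_2^{-1}-\cS[M_1(e_1)C]$. This is the form in which $\cL$ arises from integration by parts.

\begin{lemma}[Stability]\label{lem:stab}
Let $C$ be regular.
\begin{itemize}
\item[(a)] $\cS[M_1(e_1)C]=\cS[M_1(e_1)^*C]=\Pi[CD_1]$.
\item[(b)] $\cK-\omega$ is a bijection of the regular matrices, and $\|(\cK-\omega)C\|_2\sim\|C\|_2$.
\item[(c)] If $\|C\|_2\lesssim1$, then $\cL C$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P_1=M_1(e_1)M_1(e_1)^*$, both $M_1(e_1)$ and its adjoint have the form $(D_1-c)P_1$ with $c\in\CC$. By regularity and \eqref{eq:chiral},
\[
\sigma\av{(D_1-c)P_1CE_\sigma}=\sigma\av{P_1CE_\sigma D_1}=\av{P_1CD_1E_\sigma},
\]
which is (a). The operator $\cK$ is the compression of a bounded self-adjoint operator to the regular subspace. So it is bounded and self-adjoint there, and (b) follows from $|\Im\omega|\gtrsim1$. For (c), note that $\Pi\cL C=\Pi[C\Delta]$ has norm $\lesssim\|C\|_2\,\delta$ by the Schwarz inequality.
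\end{proof}

If $\Lambda_1=\Lambda_2$, then $\cL=\cK-\omega$, and every admissible matrix equals $\cL C$ for a regular $C$ with $\|C\|_2\lesssim1$. In general two dimensions are missing. We fill them with matrices to which a resolvent identity applies. For $s\in\cE$ we have $H_1\cS[s]=sH_1$ by \eqref{eq:chiral}, so the matrix
\begin{equation}\label{eq:Z}
Z_s:=s(H_2-z_2)-(H_1-e_1)\cS[s]-\ii\eta_1s=s\Delta+e_1\cS[s]-(z_2+\ii\eta_1)s
\end{equation}
is deterministic.

\begin{lemma}[Two deformations]\label{lem:two}
Let $\Im z_2>0$. Every admissible $B$ can be written as $B=\cL C+Z_s$, with $C$ regular, $s\in\cE$ and
\[
\|C\|_2\lesssim1,\qquad\|s\|\lesssim\frac{\delta}{\eta_1+\delta^2}.
\]
\end{lemma}

\begin{proof}
This is the Schur complement computation behind Fermi's golden rule. For any $Y$ put
\[
C_Y:=(\cK-\omega)^{-1}Y^\circ,\qquad\ell(Y):=Y-\cL C_Y=\Pi[Y-C_Y\Delta]\in\cE .
\]
Then $\|C_B\|_2\lesssim1$ and $\|\ell(B)\|\lesssim\delta$. Abbreviate $C_s:=C_{Z_s}$, and note that $Z_s^\circ=(s\Delta)^\circ$. The matrix $s\Delta$ is block off-diagonal, while $\Pi[s\Delta]$ is diagonal, so $\|(s\Delta)^\circ\|_2\sim\|s\Delta\|_2$. Also $\|s\Delta\|_2=\delta\|s\|_2$, because $\av{\Delta^2E_-}=0$. Hence $\|C_s\|_2\sim\delta\|s\|$.

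The numbers $(s,s\Delta)$ and $(s,\cS[s])$ are real, and $(s,C_s\Delta)=(s\Delta,C_s)=((\cK-\omega)C_s,C_s)$. Therefore
\[
-\Im\big(s,\ell(Z_s)\big)=(\eta_1+\eta_2)(s,s)+\Im\omega\,(C_s,C_s)\gtrsim(\eta_1+\delta^2)\|s\|^2 .
\]
So the linear map $s\mapsto\ell(Z_s)$ is invertible on $\cE$, and the solution of $\ell(Z_s)=\ell(B)$ obeys the stated bound. For this $s$ we have $B-Z_s=\cL(C_B-C_s)$ and $\|C_s\|_2\lesssim\delta\|s\|\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:improve}}
Assume $\HH(\phi)$. Let $B$ be admissible and let $C$ be regular with $\|C\|_2\lesssim1$. We first record two consequences. By \eqref{eq:H2}, the bound on $M'$ and Lemma~\ref{lem:stab}(a),
\begin{equation}\label{eq:Sigma}
\big\|\cS[G_1C]-\Pi[CD_1]\big\|\prec\sqrt{\phi/N}+\eta_1,
\qquad\text{hence}\qquad
\av{(\Im G_1)C}\prec\sqrt{\phi\eta_1}.
\end{equation}
The second bound follows by subtracting the first at $z_1$ and at $\bar z_1$. Next, $\|R_1^{-1}G_1\|\le\eta_1^{-1/2}$ and $\nF{G_2R_2^{-1}}\le\nF{R_2}\prec\sqrt N$, so \eqref{eq:H1} gives
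\begin{equation}\label{eq:mixed}
|\av{G_2B^*G_1E_\sigma}|\le n^{-1}\nF{R_2B^*R_1}\,\|R_1^{-1}G_1\|\,\nF{G_2R_2^{-1}}\prec\sqrt{\phi/\eta_1}.
\end{equation}
The gain comes from the following lemma, proved in Section~\ref{sec:fluct}.

\begin{lemma}[Fluctuation bound]\label{lem:fluct}
Under these assumptions,
\begin{align}
\av{(G_1-M_1)\,\cL C}&\prec\theta\sqrt{\phi/N}\qquad\text{if }\Lambda_1=\Lambda_2\text{ and }z_1=z_2,\label{eq:F1}\\
\av{G_2B^*G_1\,\cL C}&\prec\theta\phi .\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
The improvement of \eqref{eq:H2} follows from \eqref{eq:F1} and Lemma~\ref{lem:stab}(b).

To improve \eqref{eq:H1}, let $\Im z_1,\Im z_2>0$ and write $B=\cL C+Z_s$ as in Lemma~\ref{lem:two}; here $s=0$ if $\Lambda_1=\Lambda_2$. By \eqref{eq:F2} at $z_1$ and at $\bar z_1$, we have $\av{G_2B^*(\Im G_1)\cL C}\prec\theta\phi$. By \eqref{eq:Z} and $(\Im G_1)(H_1-e_1)=\eta_1\Re G_1$,
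\[
\av{G_2B^*(\Im G_1)Z_s}=\overline{\av{(\Im G_1)Bs^*}}
-\eta_1\big\langle G_2B^*\big[(\Re G_1)\cS[s]+\ii(\Im G_1)s\big]\big\rangle .
\]
In the first term split $B=B^\circ+\Pi B$, and use \eqref{eq:Sigma} for $B^\circ s^*$ and \eqref{eq:law} for $(\Pi B)s^*$. In the second term use \eqref{eq:mixed}. The total is
\[
\prec\|s\|\big(\delta+\sqrt{\phi\eta_1}\big)\lesssim\frac{\delta^2+\delta\sqrt{\phi\eta_1}}{\eta_1+\delta^2}\lesssim\sqrt\phi\le\theta\phi .
\]
Thus $\av{G_2B^*(\Im G_1)B}\prec\theta\phi$. The imaginary part of this trace is $\av{(\Im G_2)B^*(\Im G_1)B}$. Using \eqref{eq:dyadic} twice, together with $\Im G_1\le R_1^2$ and \eqref{eq:R}, we conclude that
\[
\nF{R_1BR_2}^2\lesssim\nF{BR_2}^2+|\cT|\,\nF{R_1B}^2
+N\sum_{\eta_1,\eta_2\in\cT}\av{(\Im G_2)B^*(\Im G_1)B}\prec N\theta\phi .\qedhere
\]
\end{proof}

\section{Proof of the fluctuation bound, Lemma \ref{lem:fluct}}\label{sec:fluct}

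\subsection{Integration by parts}\label{sec:ibp}
We use the lowest order of the expansion in \cite{KKP}. Let $\tW$ be an independent copy of $W$, with expectation $\tE$, and let $\partial_{\tW}$ be the derivative in the direction $\tW$. Fix a position $(a,b)$ in an off-diagonal block. Let $\partial$ denote the derivative in a direction
\[
V=v\,\ve_a\ve_b^*+\bar v\,\ve_b\ve_a^*,\qquad|v|=1 .
\]
Write $|f|_{ab}$ for the supremum of $|f(W')|$ over all such $v$ and all $W'$ obtained from $W$ by multiplying $W_{ab}$ and $W_{ba}$ by a common factor in $[0,1]$. If $f$ is a polynomial in resolvent entries and their conjugates, then
\begin{equation}\label{eq:ibp}
\E W_{ab}f=\E\tE\,\tW_{ab}\,\partial_{\tW}f
+O\Big(\E\big(|W_{ab}|^3+N^{-1}|W_{ab}|\big)\,|\partial^2f|_{ab}\Big).
\end{equation}
To see this, condition on the other entries, and expand $f$ to first order and $\partial_{\tW}f$ to zeroth order around $W_{ab}=0$. The main terms agree, and the Taylor remainders give the error. The weight in the error is $\prec N^{-3/2}$.

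From $\E W_{ab}W_{cd}=n^{-1}\big(1-(E_-)_{aa}(E_-)_{bb}\big)(\delta_{ad}\delta_{bc}+\varsigma\delta_{ac}\delta_{bd})$ we get
\begin{equation}\label{eq:cov}
\begin{split}
\tE\,\tW Y\tW&=\cS[Y]+\frac{\varsigma}{n}\sum_\sigma\sigma E_\sigma Y^tE_\sigma,\\
\tE\,\av{\tW Y'}\av{\tW Y}&=\frac1{n^3}\sum_\sigma\sigma\Tr\big[Y'E_\sigma(Y+\varsigma Y^t)E_\sigma\big].
\end{split}
\end{equation}
Note that $\cS[G]=g$ by \eqref{eq:chiral}. Finally, for deterministic $\psi\ge N^{-1}$, H\"older's and Markov's inequalities show that
\begin{equation}\label{eq:moment}
\E|T|^{2p}\prec\psi\,\E(|T|+\psi)^{2p-1}\ \text{ for every fixed integer }p\ge2
\qquad\Longrightarrow\qquad T\prec\psi .
\end{equation}

\subsection{The moment estimate}
We prove \eqref{eq:F1} and \eqref{eq:F2} together, as the cases of $k=1$ and $k=2$ resolvents. Let $T$ be the left-hand side, and put
\begin{align*}
k=1:&\qquad K:=G_1=G_2,&U&:=\av{(W+g_2)KC},\\
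k=2:&\qquad K:=G_2B^*G_1,&U&:=\av{(W+g_2)KC}+\av{\cS[K]G_1C}.
\end{align*}
With $\beta:=\sqrt{N\phi}$ and $\tau:=\beta^k/N$, the claim in both cases is $T\prec\theta\tau$.

\medskip\noindent\emph{Step 1: The equation.}
Let $\Sigma:=\cS[G_1C]-\Pi[CD_1]\in\cE$. Insert $WG_2=I-(D_2-z_2)G_2$ into $U$, and the first form of $\cL C$ in \eqref{eq:L} into $T$. Using \eqref{eq:chiral} and $\av{\cS[K]Y}=\av{K\cS[Y]}$, we obtain the identities
\[
T+U=\begin{cases}
(g_1-m_1)\av{\Sigma},&k=1,\\
\av{B^*G_1C}+(g_2-m_2)\av{KC}+\av{K\Sigma},&k=2 .
\end{cases}
\]
For $k=1$, \eqref{eq:law} and \eqref{eq:Sigma} bound this by $(N\eta_1)^{-1/2}(\tau+\eta_1)\le\tau(N\eta)^{-1/2}+N^{-1/2}$. For $k=2$, the first term is $\prec1$ by \eqref{eq:factor} and \eqref{eq:R}. The second is $\prec\phi(N\eta)^{-1/2}$ by \eqref{eq:law}, \eqref{eq:factor} and \eqref{eq:H1}. The third is $\prec\phi(N\eta)^{-1/2}+\sqrt\phi$ by \eqref{eq:Sigma} and \eqref{eq:mixed}. In both cases \eqref{eq:theta} gives $T+U\prec\theta\tau$.

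Set $J:=T^{p-1}\bar T^p$ and $S:=|T|+\theta\tau$. Since $|T|^{2p}=TJ$, by \eqref{eq:moment} it remains to prove
\begin{equation}\label{eq:UJ}
\E UJ\prec\theta\tau\,\E S^{2p-1}.
\end{equation}
We apply \eqref{eq:ibp} to each term of $\E\av{WKC}J=n^{-1}\sum_{ab}\E W_{ab}(KC)_{ba}J$.

\medskip\noindent\emph{Step 2: The main terms.}
These add up to $\E\tE\big[\av{\tW(\partial_{\tW}K)C}J+\av{\tW KC}\,\partial_{\tW}J\big]$. We have $\partial_{\tW}K=-G_2\tW K$, with the additional term $-K\tW G_1$ if $k=2$. By \eqref{eq:cov}, the resulting terms with $\cS$ cancel $U-\av{WKC}$ exactly. What is left of the first summand is $J$ times a signed sum of
\begin{equation}\label{eq:tr1}
\frac{\varsigma}{n^2}\Tr\big[G_2^tE_\sigma KCE_\sigma\big]
\qquad\text{and, if }k=2,\qquad
\frac{\varsigma}{n^2}\Tr\big[K^tE_\sigma G_1CE_\sigma\big].
\end{equation}
Next, $\partial_{\tW}T=-\av{\tW Y}$ and $\partial_{\tW}\bar T=-\av{\tW Y^*}$, where
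\[
Y=G_1(\cL C)G_1\quad(k=1),\qquad Y=K(\cL C)G_2+G_1(\cL C)K\quad(k=2).
\]
By \eqref{eq:cov}, the second summand consists of terms $O(|T|^{2p-2})$ times
\begin{equation}\label{eq:tr2}
\frac1{n^3}\Tr\big[KCE_\sigma Y'E_\sigma\big],\qquad Y'\in\{Y,\ Y^*,\ \varsigma Y^t,\ \varsigma\bar Y\}.
\end{equation}

Insert \eqref{eq:factor} for every resolvent in \eqref{eq:tr1} and \eqref{eq:tr2}. Each deterministic matrix is then enclosed by two factors $R$; we call such a triple a \emph{link}. Every trace has at least two links, so it is bounded by the product of their norms $\nF{\cdot}$. There are three kinds of links.
\begin{itemize}
\item[(i)] Exactly one link contains $E_\sigma$ alone. Its norm is $\prec\sqrt{N/\eta}$, by \eqref{eq:R} and $\|R_j\|\le\eta^{-1/2}$.
\item[(ii)] One link is $R_1CE_\sigma R_j$ or, only for real $X$, $R_1CE_\sigma R_j^t$. For real $X$ we have $H_j^t=W+\bar D_j$ and $\rho^{\bar\Lambda_j}=\rho^{\Lambda_j}$, so $R_j^t$ belongs to the bulk point $(\bar\Lambda_j,e_j)$. Since $CE_\sigma$ is regular, the norm is $\prec\beta$ by \eqref{eq:H1}.
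\item[(iii)] All other links are $R_1BR_2$ or $R_1(\cL C)R_2$, up to adjoints and transposes. Their norms are $\prec\beta$ by \eqref{eq:H1} and Lemma~\ref{lem:stab}(c).
\end{itemize}
The traces in \eqref{eq:tr1} have $k+1$ links, and those in \eqref{eq:tr2} have $2k+1$. Therefore
\[
\eqref{eq:tr1}\prec\frac{\beta^k}{N^2}\sqrt{\frac N\eta}=\frac{\tau}{\sqrt{N\eta}},\qquad
\eqref{eq:tr2}\prec\frac{\beta^{2k}}{N^3}\sqrt{\frac N\eta}=\frac{\tau^2}{\sqrt{N\eta}} .
\]
By \eqref{eq:theta} these are at most $\theta\tau$ and $(\theta\tau)^2$, as required for \eqref{eq:UJ}.

\medskip\noindent\emph{Step 3: The remainder.}
Fix $(a,b)$, and let $V,W'$ be as in Section~\ref{sec:ibp}. The matrices $R_j,O_j$ continue to refer to $W$. By \eqref{eq:R}, simultaneously for all $V$ and $W'$,
\[
\nF{R_jVR_j}\le2\|R_j\ve_a\|\|R_j\ve_b\|\prec1,\qquad\|R_j(W'-W)R_j\|\prec N^{-1/2}.
\]
The resolvent at $W'$ is therefore $R_jO_j'R_j$, where $O_j':=O_j\big(1+R_j(W'-W)R_jO_j\big)^{-1}$ has norm at most $2$ with very high probability. Its $r$-th derivative is
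\[
R_j\,\big[(-1)^rr!\,(O_j'R_jVR_j)^rO_j'\big]\,R_j .
\]
The bracket is $\prec1$ in operator norm, and for $r\ge1$ also in $\nF{\cdot}$. So the links are unchanged, and \eqref{eq:H1} and \eqref{eq:R} give
\[
|\partial^rT|_{ab}\prec\frac{\beta^k}{N}=\tau\quad(r=1,2),\qquad
|\partial^r(KC)_{ba}|_{ab}\prec\beta^{k-1}\|C\ve_a\|\quad(r=0,1,2).
\]
In particular $|T|_{ab}\prec|T|+N^{-1/2}\tau\le S$. Since $\tau\le S/\theta$, the Leibniz rule yields
\[
\big|\partial^2[(KC)_{ba}J]\big|_{ab}\prec\beta^{k-1}\|C\ve_a\|\,\theta^{-2}S^{2p-1}.
\]
Finally $\sum_{ab}\|C\ve_a\|\le n^2\|C\|_2$. The errors in \eqref{eq:ibp} thus contribute to $\E UJ$ at most
\[
\frac1n\,N^{-3/2}\,n^2\,\beta^{k-1}\theta^{-2}\,\E S^{2p-1}
=\frac{2\tau}{\theta^2\sqrt\phi}\,\E S^{2p-1}\le2\theta\tau\,\E S^{2p-1}
\]
in the sense of $\prec$, where we used \eqref{eq:theta}. This proves \eqref{eq:UJ}, and with it Lemma~\ref{lem:fluct}.\qed

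\appendix

\section{Properties of the Dyson equation: Proof of Lemma \ref{lem:M}}\label{app:M}

Let $\Im z>0$ and $\omega:=z+m$. From $\Im M=(\Im\omega)MM^*$ we get $|m|^2\le\|M\|_2^2=\Im m/\Im\omega\le1$, so $\rho\le1/\pi$. At a real $e$ with $\rho(e)>0$ we have $\Im\omega=\Im m$, hence $P=MM^*$ and $\|M\|_2=1$. Then $\omega$ lies within distance $1$ of the spectrum of $D$, and $|e|\le L+2$.

Differentiating \eqref{eq:M} gives $M'=M^2/(1-\av{M^2})$, and
\[
\Re\big(1-\av{M^2}\big)=1-\|M\|_2^2+2\av{(\Im M)^2}\ge2(\Im m)^2 .
\]
Thus $|m'|\le\frac12(\Im m)^{-2}$, and $(\Im m)^3$ is $\frac32$-Lipschitz on the closed upper half-plane. Consequently $\Im\omega=\Im z+\Im m\gtrsim1$ on $\Omega$. There it follows in turn that $\|M\|+\|M^{-1}\|\lesssim1$, that $\Im m=\Im\omega\,\|M\|_2^2\gtrsim1$, and that $\|M'\|\lesssim1$.\qed

\section{Proof of Proposition \ref{prop:law}}\label{app:law}

Let $z=e+\ii t\in\Omega$ with $t\ge N^{-1+\epsilon}$, and put $\zeta:=(Nt)^{-1/2}$. Let $\Gamma:=N^\xi$, where $\xi>0$ is small compared with $\epsilon$. We write $Y\preceq Y'$ if $Y\prec\Gamma^cY'$ for an absolute constant $c$. In Steps 1 and 2 we assume that, uniformly in deterministic unit vectors,
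\begin{equation}\label{eq:apriori}
G_{\vx\vy}\prec\Gamma,\qquad1/\Im(z+g)\prec\Gamma,
\end{equation}
and we deduce $(G-M)_{\vx\vy}\preceq\zeta$. By the Ward identity, $\|G\vx\|^2=\|G^*\vx\|^2=\Im G_{\vx\vx}/t\preceq N\zeta^2$.

\medskip\noindent\emph{Step 1: The self-consistent equation.}
With $\vx':=(\bar z-D)\vx$, put
\[
T:=\big((W+g)G\big)_{\vx\vy}=\av{\vx,\vy}+G_{\vx'\vy}+gG_{\vx\vy},\qquad J:=T^{p-1}\bar T^p .
\]
We claim that $T\preceq\zeta$. Apply \eqref{eq:ibp} to $\E(WG)_{\vx\vy}J=\sum_{ab}\bar x_a\E W_{ab}G_{b\vy}J$. By \eqref{eq:cov}, the derivative of $G_{b\vy}$ cancels $gG_{\vx\vy}$, up to terms $\varsigma n^{-1}(E_\sigma G^tE_\sigma G)_{\vx\vy}\preceq\zeta^2$. Next,
\[
\partial_{\tW}T=-\Tr\tW Y,\qquad Y:=G\vy\,(\vx'+\bar g\vx)^*G+n^{-1}G_{\vx\vy}G^2,
\]
and $\|Y\bm v\|+\|Y^*\bm v\|\preceq\sqrt N\zeta$ for deterministic unit vectors $\bm v$. So the derivative of $J$ gives terms $O(|T|^{2p-2})$ times $n^{-1}(E_\sigma Y'E_\sigma G)_{\vx\vy}\preceq\zeta^2$, where $Y'\in\{Y,Y^*,Y^t,\bar Y\}$.

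For the remainder put $q_a:=\zeta+|G_{a\vy}|+|G_{\vx a}|+|G_{\vx'a}|$. Then $q_a\preceq1$ and $\sum_aq_a^2\preceq N\zeta^2$. By the resolvent expansion, passing from $W$ to $W'$ changes the entries of $G$ between deterministic unit vectors by $\preceq N^{-1/2}\le\zeta$. Each term of $\partial g$ and $\partial^2g$ contains an entry of $n^{-1}G^2$, so it is $\preceq\zeta^2$ by the Ward identity. Hence, for $r=1,2$,
\[
|G_{b\vy}|_{ab}\preceq q_b,\qquad|\partial T|_{ab}\preceq q_aq_b,\qquad
|\partial^rG_{b\vy}|_{ab}+|\partial^2T|_{ab}\preceq q_a+q_b ,
\]
and $|T|_{ab}\prec S:=|T|+\Gamma^c\zeta$. The Leibniz rule gives
\[
\big|\partial^2[G_{b\vy}J]\big|_{ab}\preceq(q_a+q_b)S^{2p-1}+(q_a+q_b)q_b\,S^{2p-2}+q_aq_b^2\,S^{2p-3}.
\]
By the Schwarz inequality, $N^{-3/2}\sum_{ab}|x_a|q_a^iq_b^j\preceq\zeta^{i+j}$ for $i\in\{0,1\}$ and $j\in\{0,1,2\}$. Altogether $\E|T|^{2p}\preceq\zeta\,\E S^{2p-1}$, and \eqref{eq:moment} proves the claim.

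\medskip\noindent\emph{Step 2: Stability.}
Let $\Xi:=(W+g)G$ and $\widehat M:=(D-z-g)^{-1}$, so that $G=\widehat M(I-\Xi)$. The matrix $\widehat M$ is diagonal in a deterministic eigenbasis of $D$, and $\|\widehat M\|\prec\Gamma$. Step 1 therefore gives $d:=g-\av{\widehat M}\preceq\zeta$. Since $\widehat M-M=(g-m)\widehat MM$,
\[
(g-m)\big(1-\av{\widehat MM}\big)=d .
\]
With very high probability $\|\widehat M\|_2^2=\Im(g-d)/\Im(z+g)\le1+o(1)$. Moreover $\|M\|_2\le1$, and $\|\widehat M-M^*\|_2\ge\Im\av{\widehat M-M^*}\ge\Im m$. Thus
\[
2\Re\big(1-\av{\widehat MM}\big)=2-\|\widehat M\|_2^2-\|M\|_2^2+\|\widehat M-M^*\|_2^2\gtrsim1 ,
\]
and $g-m\preceq\zeta$. Now the identity $G-M=(g-m)MG-M\Xi$ gives $(G-M)_{\vx\vy}\preceq\zeta$.

\medskip\noindent\emph{Step 3: Induction on the scale.}
The bounds \eqref{eq:apriori} are trivial for $t=1$. If they hold at $z$, then Step 2 and Lemma~\ref{lem:M} give $G_{\vx\vy}\prec1$ and $1/\Im g\prec1$ at $z$. Let $z'=e+\ii t'$ with $t/\Gamma\le t'\le t$. By the spectral theorem and the resolvent identity,
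\[
\Im g(z')\ge\Gamma^{-1}\Im g(z),\qquad
|(G(z')-G(z))_{\vx\vy}|\le t\,\Gamma\,\|G(z)^*\vx\|\,\|G(z)\vy\|\prec\Gamma .
\]
So \eqref{eq:apriori} holds at $z'$. After at most $\lceil1/\xi\rceil$ steps we reach every $t\ge N^{-1+\epsilon}$. Since $\xi$ is arbitrarily small, \eqref{eq:law} follows.

\medskip\noindent\emph{Step 4: Location of the eigenvalues.}
For a symmetric probability measure $\nu$ with Stieltjes transform $m_\nu$, let
\[
h_\nu(e+\ii t):=\frac12+\frac1\pi\int\arctan\frac{e-x}{t}\,\nu(\mathrm dx).
\]
Then $h_\nu(\ii)=\frac12$, $\pi\nabla h_\nu=(\Im m_\nu,\Re m_\nu)$, and
\begin{equation}\label{eq:count}
\big|h_\nu(e+\ii\eta)-\nu((-\infty,e])\big|\le\int\frac{\eta\,\nu(\mathrm dx)}{|x-e-\ii\eta|}.
\end{equation}
Take $\eta=N^{-1/2}$ and $e\in\BB_{\kappa/2}$, and compare the empirical spectral measure of $H$ with $\rho$. Integrating the bound on $g-m$ along the segments from $\ii$ to $e+\ii$ to $e+\ii\eta$ shows that their values $h_\nu(e+\ii\eta)$ differ by $O_\prec(N^{-1/2})$. For both measures the right-hand side of \eqref{eq:count} is $\prec\eta$, by \eqref{eq:dyadic} and \eqref{eq:law} for the first and by boundedness for $\rho$. Hence
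\[
\frac1n\#\{j:\lambda_j\le e\}=\int_{-\infty}^e\rho+O_\prec(N^{-1/2}).
\]
If $\gamma_i\in\BB_\kappa$, then a neighbourhood of $\gamma_i$ of fixed size lies in $\BB_{\kappa/2}$, where $\rho\gtrsim1$. Choosing $e=\gamma_i\pm N^{-1/2+\xi}$ gives $|\lambda_i-\gamma_i|\le N^{-1/2+\xi}$ with very high probability.\qed

\end{document}
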